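# Plurality Voting with Limited Information and Many Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group must identify the correct one of $n$ options by plurality vote. Each voter sees one of $C$ possible signals, and the signal distributions of different options are at $\ell_1$ distance at least $\epsilon$. Chierichetti and Kleinberg showed that $O((C\log C)^2n^3\epsilon^{-2}\log(n/\eta))$ voters achieve error probability $\eta$, and asked for the true dependence on $n$ and $C$. We show that $O(n^3\epsilon^{-2}\log\eta^{-1})$ voters suffice for every $C$, which is optimal when $\epsilon=O(1/n)$. For larger $\epsilon$ the answer changes form. Whenever $\epsilon\le n^{-\Omega(1)}$, the number of voters needed is
$$\Theta\!\left(\frac{n\min(n,1/\epsilon)^2}{\epsilon^2}\cdot\log\big(2+\min(C,\epsilon n)\big)\cdot\log\frac1\eta\right).$$
The upper bounds use one rule for all voters. The lower bounds allow each voter her own rule.

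## 1 Introduction

**Voting as Inference.** In the tradition of the Condorcet Jury Theorem, voters agree on their goal and differ only in their evidence. With many options, a ballot naming a single option is a narrow channel for that evidence. We study how large an electorate must be to overcome this.

**The Model.** We use the urn model of Chierichetti and Kleinberg [2]. An instance consists of $n\ge2$ *urns* $P_1,\dots,P_n$. These are distributions on $C$ *colors* with $\|P_i-P_j\|\ge\epsilon$ for $i\ne j$, where $\|\cdot\|$ is the $\ell_1$ norm. One urn is correct. Each of $m$ voters independently draws a color from it and names an urn, using a randomized rule that may depend on the instance. The election succeeds if the correct urn gets strictly more votes than every other urn.

Let $m^*$ be the worst case, over instances, of the least $m$ for which some choice of rules succeeds with probability at least $1-\eta$ whichever urn is correct. We assume $\epsilon,\eta\le\frac12$ and write
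$$L=\ln\frac1\eta,\quad N=\epsilon n,\quad \kappa=\min\Big(n,\frac1\epsilon\Big),\quad T=\ln\big(2+\min(C,N)\big),\quad d=\frac{\ln n}{\ln(1/\epsilon)}.$$
The notation $f\lesssim g$ means $f=O(g)$. Constants are absolute unless stated otherwise, and $\epsilon_0,\eta_0$ are small positive constants.

**How Many Voters Are Needed?** For two colors, where necessarily $\epsilon=O(1/n)$, it is shown in [2] that $m^*=\Theta(n^3\epsilon^{-2}L)$. For general $C$, that paper proves $m^*=O((C\log C)^2n^3\epsilon^{-2}\log(n/\eta))$ and leaves the dependence on $n$ and $C$ open. We know of no later improvement.

**Many Signals: Main Results.** We first remove both extra factors: $m^*=O(n^3\epsilon^{-2}L)$ for every $C$ (Theorem 3.3).

With more than two colors, $\epsilon$ can be far larger than $1/n$, and then this bound is no longer the truth. For all values of the parameters we prove (Theorem 4.4)
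$$m^*=O\big(n\kappa^2\epsilon^{-2}\,T\,(L+d)\big).\tag{1}$$

We then prove matching lower bounds (Theorems 5.4 and 6.1, Corollary 6.5). For $\epsilon\le n^{-\Omega(1)}$ they give
$$m^*=\Theta(n\kappa^2\epsilon^{-2}TL),$$
provided that $n\le(16\epsilon)^{-(C-1)}$. Some such proviso is unavoidable, since by a volume argument no instance exists unless $n\le(5/\epsilon)^{C-1}$. Thus additional signals cost nothing when $\epsilon=O(1/n)$. Beyond that point they cost a factor $\log C$, which saturates at $\log(\epsilon n)$.

For $C\ge n$, the bound (1) remains tight, including the term $d$, up to $\epsilon=\exp(-\ln^{\gamma}n)$ for any fixed $\gamma>0$. It is tight within $O(\log\log n)$ up to $\epsilon=(\ln(n+2))^{-10}$. We do not determine $m^*$ up to a constant for all larger $\epsilon$. Wherever Theorem 5.4 applies, the remaining gap is $O(\log^2n)$.

**Many Signals: Main Techniques.** A voting rule is essentially a convex function on the simplex. The advantage of the correct urn over a competitor is the gap between this function and a tangent plane. For the upper bounds we build functions that bend where the urns lie. For the lower bounds we force the function to be large at many urns. This makes the vote counts noisy, which in turn forces larger gaps.

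**Further Related Work.** The conversion of scoring rules into votes (Lemma 2.1) comes from [2], which credits the connection to R. Kleinberg. The division into small and large variance in Lemma 5.2(b) also comes from [2]. The representation of scoring rules by convex functions and by mixtures of thresholds is classical [4, 8]. Barelli, Bhattacharya and Siga [1] characterize when information can be aggregated in the limit of a large electorate, whereas our concern is the size of the electorate.

Section 4 uses Maurey's sampling argument [7] and a pigeonhole over scales familiar from metric embeddings [6]. Section 6 uses the computation behind the leftover hash lemma [5] and a Minkowski–Hlawka averaging argument.

## 2 From Scoring Rules to Votes

A *table* is a list $s_1,\dots,s_n$ of affine functions on the simplex of color distributions. We write $s_j(c)$ for the value at the point mass on $c$. The *margins* of a table are $\Delta_{ij}=s_i(P_i)-s_j(P_i)$, and they add when tables are added. A table is *tame* if for all $j$ and $c$,
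$$-O(1)\le s_j(c)\le O(T)\qquad\text{and}\qquad \bar s(c):=\tfrac1n\textstyle\sum_js_j(c)\le O(1).$$
Throughout, $V_j$ is the number of votes for urn $j$.

**Lemma 2.1.** *A tame table with nonnegative margins yields a common rule for all voters that, when urn $i$ is correct, fails with probability at most $\sum_{j\ne i}\exp(-\Omega(m\Delta_{ij}^2/(nT)))$.*

*Proof.* After adding a constant, $s_j\ge0$ and $\bar s\le A$ for a constant $A\ge1$. On seeing $c$, vote for $j$ with probability $(s_j(c)+A-\bar s(c))/(nA)$. The probabilities $p$ and $q$ of voting for $i$ and $j$ satisfy $p-q=\Delta_{ij}/(nA)$ and $p=O(T/n)$. Markov's inequality for $(p/q)^{(V_j-V_i)/2}$, with a limit if $q=0$, gives
$$\Pr[V_j\ge V_i]\le\big(1-(\sqrt p-\sqrt q)^2\big)^m\le e^{-m(p-q)^2/(4p)}.\qquad\square$$

Let $\lambda=(\lambda_c)$ be finite measures on $[0,1]$ such that $\lambda_c$ has no atom at any $P_j(c)$. Define a convex function and its tangents at the urns:
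$$\mathcal H^\lambda(x)=\sum_c\int(x_c-u)_+\,d\lambda_c(u),\qquad s^\lambda_j(x)=\sum_c\int_{u<P_j(c)}(x_c-u)\,d\lambda_c(u).$$
Then
$$\Delta^\lambda_{ij}=\sum_c\int_{u\text{ between }P_i(c),\,P_j(c)}|P_i(c)-u|\,d\lambda_c(u),\tag{2}$$
$$s_j^\lambda(c)=\lambda_c[0,P_j(c))-\sum_{c'}\int_{u<P_j(c')}u\,d\lambda_{c'}(u).\tag{3}$$
In particular, if every $\lambda_c$ has mass at most $A$, then $|s_j^\lambda|\le A$.

## 3 An Upper Bound for Any Number of Signals

We add two tables. The first gives every pair of urns a margin. The second increases the margins wherever many urns are close together.

### 3.1 The Basic Table

If $N<1$, let $k=n$. Otherwise let $R=\min(N,1/\epsilon)$ and $k=\lceil1/(\epsilon R)\rceil$. In both cases $k\le n$ and $n/k\le\max(1,N^2)$. Put $\mu_c=\frac1C+\frac1n\sum_jP_j(c)$, so that $\sum_c\mu_c=2$.

Fix a color $c$. Let $u_0>\dots>u_p$ be the distinct values of $P_j(c)$, and let $\theta_c=u_{\min(p,k)}$. The measure $\lambda_c$ has two parts:

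1. an atom of mass $1/k$ at the midpoint of each gap $[u_a,u_{a-1}]$ with $u_a\ge\theta_c$;
2. the density $1/(u+\mu_c)$ on $[0,\theta_c]$.

At least $k$ urns have $P_j(c)\ge\theta_c$, so $\theta_c/\mu_c\le\min(C,n/k)$. Hence $\lambda_c$ has mass $O(T)$. The first term of (3) is at most $1+P_j(c)/\mu_c$, whose average over $j$ is at most $2$. The subtracted sum is at most $\sum_{c'}2P_j(c')=2$. So $s^\lambda$ is tame.

Let $\lambda^j_c\le\lambda_c$ consist of all the atoms, together with the density restricted to $\frac12\le\frac{u+\mu_c}{P_j(c)+\mu_c}\le2$. Its mass is less than $3$. Define
$$w(i,j)=\sum_c\min\left(\frac{|P_i(c)-P_j(c)|}k,\ \frac{(P_i(c)-P_j(c))^2}{P_i(c)+P_j(c)+\mu_c}\right).$$

**Lemma 3.1.** *We have $\Delta^\lambda_{ij}\ge\Delta_{ij}^{\lambda^j}\ge w(i,j)/4$ and $\Delta_{ij}^\lambda\ge\|P_i-P_j\|/(64\kappa)$. If $N\ge1$, then also $w(i,j)\ge\epsilon\|P_i-P_j\|/16$.*

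*Proof.* Fix $c$ and put $x=P_i(c)$, $y=P_j(c)$ and $\delta=|x-y|>0$. Let $I$ be the interval between $y$ and $(x+y)/2$.

Suppose that $I\subseteq[0,\theta_c]$. The restricted density either covers $I$ or gives it mass $\ln2$. Either way, $I$ has mass at least $\delta/(2(x+y+\mu_c))$. So $c$ contributes at least $\delta^2/(4(x+y+\mu_c))$ to (2).

Suppose instead that $I\not\subseteq[0,\theta_c]$. If $y>x$, take the gap just below $y$. If $y<x$, take the gap just above $\max(y,\theta_c)$. This gap has an atom, which lies between $x$ and $y$ at distance at least $\delta/4$ from $x$. So $c$ contributes at least $\delta/(4k)$. This proves the first claim.

If $N<1$, then $\theta_c$ is the smallest value, so the second case always occurs and $\Delta^\lambda_{ij}\ge\|P_i-P_j\|/(4n)$.

If $N\ge1$, split the colors according to which term attains the minimum in $w$. One class carries half of $\|P_i-P_j\|$. By Cauchy–Schwarz,
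$$w(i,j)\ge\min\big(\|P_i-P_j\|/(2k),\ \|P_i-P_j\|^2/16\big)\ge\epsilon\|P_i-P_j\|/16.\qquad\square$$

### 3.2 Crowded Urns

Let $B(l,\rho)$ be the set of urns within distance $\rho$ of $P_l$.

**Lemma 3.2.** *There is a table $s'$ with $|s'_j|\le1$ and nonnegative margins such that, for $i\ne j$, $l\in\{i,j\}$ and $\rho\ge\|P_i-P_j\|$,*
$$|B(l,\rho)|\lesssim(\rho/\epsilon)^4\,(n\Delta'_{ij}/\epsilon)^2.$$

*Proof.* For an urn $y$ and an integer $a\ge1$, let $B=B(y,2^a\epsilon)$. Let $\sigma_c$ be the average of $|P_j(c)-P_y(c)|$ over $j\in B$, so that $\sum_c\sigma_c\le2^a\epsilon$. When $\sigma_c>0$, give color $c$ the density
$$\frac1{2\ln(1+|B|)}\cdot\frac1{|u-P_y(c)|+\sigma_c}\qquad\text{on }\ |u-P_y(c)|\le|B|\sigma_c.$$
This has mass at most $1$, and its support covers the values of all urns in $B$. By (2) and Cauchy–Schwarz, distinct urns of $B$ receive margin at least $\epsilon/(12\cdot2^a\ln(1+|B|))$. Let $s'$ be the table of the sum of these measures over all $y$ and $a$, with weights $2^{-a}/n$.

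Put $K_a=|B(l,2^a\epsilon)|$, and let $a\ge0$ be least with $2^a\epsilon\ge\rho$. Choose $b\ge a$ maximizing $K_b/16^b$, so that $K_{b+2}\le256K_b$. For each of the $K_b$ urns $y\in B(l,2^b\epsilon)$, the ball $B(y,2^{b+1}\epsilon)$ contains $i$ and $j$ and has size at most $K_{b+2}$. Therefore
$$\Delta'_{ij}\gtrsim\frac\epsilon n\cdot\frac{K_b}{4^b\ln(1+256K_b)}\gtrsim\frac\epsilon n\cdot\frac{\sqrt{K_b}}{4^b}\ge\frac\epsilon n\cdot\frac{\sqrt{K_a}}{4^a}.\qquad\square$$

Consider any table whose margins are at least those of $s^\lambda+s'$. For $t\ge1$, call a pair $i\ne j$ *$t$-close* if $\Delta_{ij}\le t\epsilon/\kappa$. By the two lemmas, such a pair has $\|P_i-P_j\|\le64t\epsilon$ and
$$|B(l,\rho)|\lesssim(\rho/\epsilon)^4t^2\max(1,N)^2\qquad\text{for }l\in\{i,j\},\ \rho\ge64t\epsilon.\tag{4}$$
In particular, each urn belongs to $O(t^6\max(1,N)^2)$ pairs that are $t$-close.

**Theorem 3.3.** *For all parameters, $m^*=O\big(n\kappa^2\epsilon^{-2}T(L+\ln(2+N))\big)$. In particular, $m^*=O(n^3\epsilon^{-2}L)$.*

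*Proof.* Apply Lemma 2.1 to $s^\lambda+s'$ with $m=\lceil An\kappa^2\epsilon^{-2}T(L+\ln(2+N))\rceil$. All margins between distinct urns are at least $\epsilon/(64\kappa)$. Group the competitors by the least integer $t$ for which they are $t$-close. The failure probability is at most
$$\sum_{t\ge1}O\big(t^6\max(1,N)^2\big)\,e^{-\Omega(At^2(L+\ln(2+N)))},$$
which is below $\eta$ for a large constant $A$. The second claim follows from $\kappa=n/\max(1,N)$ and $\ln^2(2+N)\lesssim\max(1,N)^2$. $\square$

## 4 A Sharper Upper Bound for Well-Separated Urns

We now replace $\ln(2+N)$ by $d$. Theorem 3.3 already gives (1) if $N$ or $1/\epsilon$ is bounded. So we assume that $R$ exceeds a large constant, and $o(\cdot)$ refers to $R\to\infty$. We will use
$$d\ge1,\qquad\ln N\le d\ln R,\qquad\epsilon\le1/R,\qquad k\le2/(\epsilon R).$$

The idea is to approximate each urn by a high-entropy mixture of nearby urns. A small margin will force the mixtures of two urns to be similar, and Fano's inequality limits how often this can happen.

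**Lemma 4.1.** *(a) $w(i,l)\le8w(i,j)+8w(j,l)$.*

*(b) We can write $P_i-P_j=p+q$ with $\sum_cp_c^2/(P_j(c)+\mu_c)\le4w(i,j)$ and $\|q\|\le2k\,w(i,j)$.*

*Proof.* Fix a color, write $\mu=\mu_c$, and let $x,y,z$ be its probabilities in urns $i,j,l$.

(a) By symmetry assume $\delta=|x-y|\ge|y-z|$. Then $|x-z|\le2\delta$, which handles the linear term of $w$. If $\delta\le x+z+\mu$, then $x+y+\mu\le2(x+z+\mu)$, so the quadratic term for $(x,z)$ is at most $8$ times that for $(x,y)$. Otherwise $x+y+\mu\le2\delta$. Then the quadratic term for $(x,y)$ is at least $\delta/2$, while that for $(x,z)$ is at most $2\delta$.

(b) Assign the color to $p$ if $|x-y|\le(x+y+\mu)/(2k)$. In that case the quadratic term is the minimum, and $x+y+\mu\le4(y+\mu)$. Every other color contributes at least $|x-y|/(2k)$ to $w$. $\square$

### 4.1 A Table for Each Scale

The *scales* are the numbers $\tau=128^a\epsilon^2/d$, where $a$ is an integer with $R^{1/3}\le128^a\le R^{2/3}$. There are $\Omega(\ln R)$ scales. Fix one.

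For $h\in[-1,1]^C$ put
$$\pi_h(x,z)=\sum_c\big[h_c(x_c-z_c)-R^{-1/3}h_c^2(x_c+\mu_c)\big],\qquad\pi=\max_h\pi_h.$$
The maximizer $h$ is unique, so $\pi$ has gradient $-h$ in $z$. Also $\pi\ge0$ and $\pi(x,x)=0$.

For a distribution $\nu$ on the urns, put $\bar\nu=\sum_l\nu(l)P_l$ and $\operatorname{Ent}\nu=\sum_l\nu(l)\ln\nu(l)$. For an urn $y$ define
$$E_y(x,\nu)=\sum_l\nu(l)w(l,y)+\pi(x,\bar\nu),\qquad F_y(x)=\min_\nu\big[\tau\operatorname{Ent}\nu+E_y(x,\nu)\big].$$
Given $y$, let $\nu_j$ be the minimizer at $x=P_j$; it has full support. Let $h_j$ attain $\pi(P_j,\bar\nu_j)$. Define the affine function
$$f_{j,y}(x)=\tau\operatorname{Ent}\nu_j+\sum_l\nu_j(l)w(l,y)+\pi_{h_j}(x,\bar\nu_j).$$
It is $O(1)$ in absolute value, because $\tau\ln n\le1$ and $w\le2$.

The first-order condition for $\nu_j$ says that $\tau\ln\nu_j(l)+w(l,y)-\langle h_j,P_l\rangle$ does not depend on $l$. Consequently, writing $\mathrm{KL}$ for relative entropy,
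$$F_y(P_i)-f_{j,y}(P_i)=\tau\,\mathrm{KL}(\nu_i\|\nu_j)+(\pi-\pi_{h_j})(P_i,\bar\nu_i).\tag{5}$$

Next define $G_y=64(\mathcal H^{\lambda-\lambda^y}+s_y^{\lambda^y})+F_y$, so that
$$G_y(P_j)=64\,\mathcal H^\lambda(P_j)-64\,\Delta_{jy}^{\lambda^y}+F_y(P_j).\tag{6}$$
Let $y(j)$ maximize (6) over $y$, and set
$$s_j^\tau=64\big(s_j^{\lambda-\lambda^y}+s_y^{\lambda^y}\big)+f_{j,y},\qquad y=y(j).$$
This differs from $64s_j^\lambda$ by $O(1)$, so $s^\tau$ is tame. Since $s_i^\tau(P_i)=\max_yG_y(P_i)\ge G_{y(j)}(P_i)$, the margin $\Delta^\tau_{ij}$ is at least the quantity (5) with $y=y(j)$. In particular it is nonnegative.

To compare scales, let
$$\Psi_j(\beta)=\min_\nu\big[\operatorname{Ent}\nu+\beta E_j(P_j,\nu)\big],\qquad\Gamma_j(\tau)=\Psi_j(8/\tau)-\Psi_j\big(1/(16\tau)\big).$$
The function $\Psi_j$ is nondecreasing, and
$$-\ln\sum_le^{-\beta w(l,j)}\le\Psi_j(\beta)\le0.\tag{7}$$
The upper bound comes from the point mass at $j$. The lower bound comes from dropping $\pi$ and minimizing.

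**Lemma 4.2.** *We have $w(j,y(j))\le\tau\Gamma_j(\tau)/8$. For all urns $i$ and $y$, we have $E_y(P_i,\nu_i)\le2\tau\Gamma_i(\tau)+17w(i,y)$.*

*Proof.* By Lemma 4.1(a), each of $E_y(P_i,\nu)$ and $E_i(P_i,\nu)$ is at most $8$ times the other plus $8w(i,y)$. Hence
$$F_y(P_i)\le\tau\Psi_i(8/\tau)+8w(i,y).\tag{8}$$
For $y=y(j)$, equation (6) and Lemma 3.1 give $16w(j,y)\le F_y(P_j)-F_j(P_j)$. Since $F_j(P_j)=\tau\Psi_j(1/\tau)$, the first claim follows from (8).

Evaluating $\Psi_i$ at $\nu_i$ gives
$$\tau\Psi_i\big(1/(16\tau)\big)\le\tau\operatorname{Ent}\nu_i+\tfrac12E_y(P_i,\nu_i)+\tfrac12w(i,y)=F_y(P_i)-\tfrac12E_y(P_i,\nu_i)+\tfrac12w(i,y).$$
Combining this with (8) gives the second claim. $\square$

### 4.2 Counting Competitors

Let $s$ be $s^\lambda+s'$ plus the average of the tables $s^\tau$ over all scales. It is tame.

**Lemma 4.3.** *For every $j$ and $t\ge1$, the set $I=\{i\ne j:\Delta_{ij}\le t\epsilon^2\}$ has size at most $e^{O(td)}$.*

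*Proof.* For $t\ge\ln R$ this follows from (4), since $\ln N\le td$. So let $t<\ln R$ and $I\ne\emptyset$.

*Choosing a scale.* Let $l\in I\cup\{j\}$. Every argument $\beta$ of $\Psi_l$ that occurs in some $\Gamma_l(\tau)$ is at least $1/(16\epsilon^2R)$. By Lemma 3.1 and (4), the sum in (7) is then at most
$$\sum_{a\ge1}e^{1-a}\,|B(l,256a\epsilon R)|\le N^{O(1)}.$$
The numbers $\Gamma_l(\tau)$ telescope over the scales, so their average is $O(\ln N/\ln R)=O(d)$.

By Markov's inequality, for each $i\in I$ at least half the scales satisfy
$$\Gamma_i(\tau)=O(d),\qquad\Gamma_j(\tau)=O(d),\qquad\Delta^\tau_{ij}=O(t\epsilon^2).$$
Fix a scale at which this holds for all $i$ in a set $I'\subseteq I$ with $|I'|\ge|I|/2$, and fix $y=y(j)$. We have $w(i,j)\le4t\epsilon^2=O(\tau d)$. So Lemmas 4.1(a) and 4.2 give
$$E_y(P_i,\nu_i)=O(\tau d)=O(\epsilon^2R^{2/3})\qquad\text{for }i\in I'\cup\{j\}.\tag{9}$$

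*The mixtures are separated.* Let $v_i=P_i-\bar\nu_i$ and $S=\{c:|h_j(c)|\le\frac12\}$. Each color contributes at least $R^{-1/3}h_j(c)^2(P_j(c)+\mu_c)$ to $\pi(P_j,\bar\nu_j)$. Hence (9) gives $\sum_{c\notin S}(P_j(c)+\mu_c)=O(1/R)$. By Lemma 4.1(b) and Cauchy–Schwarz, for $i\in I'$,
$$\sum_{c\notin S}|P_i(c)-P_j(c)|\lesssim\epsilon\sqrt{t/R}+\epsilon t/R=o(\epsilon).$$

On $S$ we have $v_j(c)=2R^{-1/3}h_j(c)(P_j(c)+\mu_c)$. Let $\theta=\epsilon R^{1/6}\le\frac12$, and obtain $h$ from $h_j$ by adding $\theta\operatorname{sign}(v_i(c)-v_j(c))$ on $S$. By (5),
$$O(t\epsilon^2)\ge(\pi_h-\pi_{h_j})(P_i,\bar\nu_i)\ge\theta\sum_{c\in S}|v_i(c)-v_j(c)|-\theta R^{-1/3}\|P_i-P_j\|-3\theta^2R^{-1/3}.$$
Since $\|P_i-P_j\|\le64t\epsilon$, this gives $\sum_{c\in S}|v_i(c)-v_j(c)|=o(\epsilon)$. The two estimates together show that $\|\bar\nu_i-\bar\nu_{i'}\|\ge\epsilon/2$ for distinct $i,i'\in I'$.

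*Decoding.* Draw $M$ urns independently from $\nu_i$ and average their distributions. Put $\bar w=\sum_l\nu_i(l)w(l,y)$, and split each $P_l-P_y$ as in Lemma 4.1(b). Bounding the first parts by their variances and the second parts by their norms, we see that the expected distance of the average from $\bar\nu_i$ is at most
$$\sqrt{12\bar w/M}+4k\bar w.$$
By (9), this is at most $\epsilon/10$ for some $M=O(\tau d/\epsilon^2)$. So the sample identifies $i\in I'$ with probability at least $0.6$. Fano's inequality and (5) give
$$0.6\ln|I'|-\ln2\le M\max_{i\in I'}\mathrm{KL}(\nu_i\|\nu_j)\lesssim\frac{\tau d}{\epsilon^2}\cdot\frac{t\epsilon^2}\tau=td.\qquad\square$$

The lemma fixes the competitor $j$, whereas the union bound fixes the correct urn $i$. Adding constants to the table exchanges these roles.

**Theorem 4.4.** *For all parameters, $m^*=O\big(n\kappa^2\epsilon^{-2}T(L+d)\big)$.*

*Proof.* Let $\gamma=\epsilon^2/(Ad)$ for a large constant $A$. Define a matrix $W$ by $W_{ij}=e^{-\Delta_{ij}/\gamma}$ for $i\ne j$ and $W_{ii}=0$. By Lemma 4.3 and $\Delta_{ij}\ge\epsilon^2/64$, every column of $W$ sums to at most $\frac12$. So $v=\sum_{a\ge0}W^a\mathbf 1$ satisfies $1\le v_i\le2n$ and $Wv\le v$.

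Add the constant $\gamma\ln v_i=O(1)$ to $s_i$. The new margins $\tilde\Delta_{ij}$ satisfy
$$\sum_{j\ne i}e^{-\tilde\Delta_{ij}/\gamma}=(Wv)_i/v_i\le1,$$
and in particular they are nonnegative. Now add $s^\lambda$ once more. The resulting table is tame, and its squared margins are at least $(\epsilon^2/64)^2+\epsilon^2\tilde\Delta_{ij}/32$. If $m$ is a large multiple of $nT\epsilon^{-4}(L+d)$, Lemma 2.1 bounds the failure probability by $\sum_{j\ne i}e^{-L-\tilde\Delta_{ij}/\gamma}\le\eta$. $\square$

## 5 A Lower Bound for Any Number of Signals

Fix an instance and $m$ voters, possibly with different rules, who fail with probability at most $\eta\le\eta_0$ on every urn. Let $Q_j(c)$ be the expected number of votes for $j$ if every voter draws $c$, and extend $Q_j$ linearly. Put
$$\Delta_{ij}=Q_i(P_i)-Q_j(P_i),\qquad F=\max_jQ_j.$$
Then $Q_j(c)\ge0$ and $\sum_jQ_j(c)=m$. The function $F$ is convex, monotone and positively homogeneous.

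Suppose urn $i$ is correct, and let $c,c'$ be independent draws from $P_i$. A voter who names $j$ with probability $q(c)$ contributes $\mathbb E[q(c)(1-q(c'))]\ge\mathbb E(q(c)-q(c'))_+$ to $\operatorname{Var}V_j$. Therefore, for distributions $Z,Z'$ with $P_i\ge\alpha Z$ and $P_i\ge\alpha'Z'$,
$$\operatorname{Var}V_j\ge\alpha\alpha'\,|Q_j(Z)-Q_j(Z')|.\tag{10}$$

The counts $V_1,\dots,V_n$ are negatively associated [3]. That is, functions of disjoint sets of counts have nonpositive covariance if both are nondecreasing or both are nonincreasing. In particular, $\operatorname{Var}(V_j-V_i)\ge\operatorname{Var}V_i+\operatorname{Var}V_j$.

We also use the following form of Kolmogorov's lower exponential inequality [9, Theorem 5.2.2].

**Fact 5.1.** *There is a constant $c_0>0$ with the following property. If $X$ is a sum of independent variables in $[-1,1]$ with standard deviation $\sigma\ge1/c_0$, and $0\le t\le c_0\sigma^2$, then $\Pr[X\ge\mathbb EX+t]\ge c_0e^{-t^2/\sigma^2}$.*

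Using Cantelli's inequality when $\sigma<1/c_0$, we see that for any variance the events $X>\mathbb EX-1$ and $X<\mathbb EX+1$ each have probability at least a constant $c_1>0$.

**Lemma 5.2.** *Let urn $i$ be correct.*

*(a) $\Delta_{ij}>0$ for all $j\ne i$. Hence $F(P_i)=Q_i(P_i)$.*

*(b) If $j\ne i$ and $P_j\le2P_i$, then $\Delta_{ij}\gtrsim\sqrt{L\operatorname{Var}V_i}$.*

*(c) There is a constant $c_2>0$ such that the following holds. Let $r\ge1$ be an integer, let $W$ exceed a large constant, and let $Z$ be a distribution with $P_i\ge Z/4$. Then fewer than $2^{r-1}$ urns $j\ne i$ satisfy both*
$$Q_j(Z)\le F(P_i)-W\qquad\text{and}\qquad\Delta_{ij}\le c_2\min\big(W,\sqrt{(L+r)W}\big).$$

*Proof.* Let $X=V_j-V_i$ and $\sigma^2=\operatorname{Var}X$.

(a) If $\mathbb EX\ge0$, then $\Pr[X\ge0]\ge c_1>\eta$, a contradiction. Fact 5.1 shows in addition that
$$\sigma\ge1/c_0\ \Longrightarrow\ \Delta_{ij}\ge\min\big(c_0\sigma^2,\ \sigma\sqrt{L/2}\big).\tag{11}$$

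(b) Consider one voter's contribution to $X$, and let $1-s$ be the probability of its likeliest value. Then $s\le\frac23$, and the variance of the contribution is at least $s(1-s)\ge s/3$. When $P_j$ replaces $P_i$, each of the three probabilities at most doubles. So the $\chi^2$ divergence of the new law from the old is at most $s+3s^2\le3s$. Summing over voters, the relative entropy between the two laws of $X$ is at most $9\sigma^2$.

The event $X\ge0$ has probability at least $1-\eta$ under $P_j$ and at most $\eta$ under $P_i$. So this relative entropy is at least $(1-\eta)L-\ln2\ge L/2$. Thus $\sigma^2\ge L/18$, and (11) gives $\Delta_{ij}\gtrsim\sigma\sqrt L$.

(c) By (10), applied to the distributions $P_i$ and $Z$, every such $j$ has $\operatorname{Var}V_j\ge(W-\Delta_{ij})/4\ge W/8$. If $r\le L$ and $c_2$ is small, then (11) shows that no such $j$ exists.

If $r>L$, then $r$ is large. Fact 5.1 with $t=\Delta_{ij}+1$ gives $\Pr[V_j\ge\mathbb EV_i+1]\ge c_0e^{-r/4}$. Suppose there were $2^{r-1}$ such urns. By negative association, one of them reaches $\mathbb EV_i+1$ with probability at least $\frac12$. Again by negative association, this happens together with $V_i<\mathbb EV_i+1$ with probability at least $c_1/2>\eta$, a contradiction. $\square$

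**Lemma 5.3.** *Let $Z,Z'$ be distributions and $0<\alpha\le\frac18$. Suppose that urns $P_1,\dots,P_k$ satisfy $P_{t+1}-P_t=\alpha(Z-Z')$, $P_t\ge Z/8$ and $P_t\ge Z'/8$. Put $g_t=Q_t(Z)-Q_t(Z')$ and $u_t=\operatorname{sign}(g_t)\sqrt{|g_t|}$. Then $u_{t+1}-u_t\gtrsim\sqrt L/\alpha$.*

*Proof.* Consecutive urns are within a factor $2$ of each other. By Lemma 5.2 and (10),
$$\alpha(g_{t+1}-g_t)=\Delta_{t,t+1}+\Delta_{t+1,t}\gtrsim\sqrt L\,(|u_t|+|u_{t+1}|),$$
and the left side is positive. Now use $g_{t+1}-g_t\le(u_{t+1}-u_t)(|u_t|+|u_{t+1}|)$. $\square$

**Theorem 5.4.** *If $\epsilon\le\epsilon_0$, $\eta\le\eta_0$ and $n\le(16\epsilon)^{-(C-1)}$, then $m^*=\Omega(n\kappa^2\epsilon^{-2}L)$.*

*Proof.* By comparing volumes, $\{y\in\mathbb R_+^{C-2}:\|y\|\le\frac12\}$ contains at least $(4\epsilon)^{-(C-2)}$ points at mutual distance at least $\epsilon$. Let $k=\min(n,\lfloor1/(8\epsilon)\rfloor)$. Each point $y$ gives a line of urns
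$$\big(\tfrac14+t\epsilon,\ \tfrac34-\|y\|-t\epsilon,\ y\big),\qquad t=1,\dots,k.$$
There are at least $n$ such urns. Take $n$ of them, line by line, so that at least $n/2$ lie on complete lines.

Apply Lemma 5.3 with the point masses on the first two colors. On each complete line, $\sum_t|g_t|=\sum_tu_t^2\gtrsim k^3L/\epsilon^2$. The sum of $|g_t|$ over all urns is at most $2m$. Hence $m\gtrsim nk^2L/\epsilon^2$. $\square$

## 6 A Tight Lower Bound for Many Signals

It remains to account for the factors $T$ and $d$.

**Theorem 6.1.** *Let $1/n\le\epsilon\le\min(\epsilon_0,T^{-10})$, $\eta\le\eta_0$ and $C\ge5d$. For every $r$ with $1\le r\le\min(d,T)$,*
$$m^*=\Omega\left(n\epsilon^{-4}\,T\,(L+r)\cdot\frac{\ln(2T/r)}{\ln(2T)}\right).$$

If $T$ is bounded, this follows from Theorem 5.4. So assume that $K=\lfloor\min(C,N)\rfloor$ is large. Let $b=2^h$ be the largest power of two with $2^{80b}\le K$, so that $b=\Theta(T)$.

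Decreasing $r$ by at most a constant factor, we may assume that $r$ is a power of two, that $r\le b/32$, and that either $r=1$ or $r\le d/2$. Then $2^{40b}\epsilon^{-r}\le n$. Put
$$H=\lfloor b/h\rfloor,\quad\ell=\log_2\frac b{4r},\quad s^*=\frac{H\ell}2,\quad\Lambda_0=\frac L{\epsilon^4},\quad\Lambda=\frac{L+r}{\epsilon^4}.$$
Our goal is $m\gtrsim ns^*\Lambda$.

The instance is built on a tree of depth $H$. At each level, gadgets force $F$ to grow at half of the children, and a hashing argument shows that almost all children keep what was gained earlier. Urns attached to the leaves then turn the large value of $F$ into a cost in voters.

### 6.1 The Instance

Let $\mathbf u$ be the uniform distribution on $[4r]$.

**Lemma 6.2.** *There is a set $X=X_1\cup X_2$ of at most $\epsilon^{-r}$ distributions on $[4r]$, with entries in $[\frac1{8r},\frac3{8r}]$ and mutual distances at least $2\epsilon$, of the following form.*

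- *$X_1$ consists of the points $x_\theta$ for $\theta\in2\epsilon\mathbb Z\cap[-\frac18,\frac18]$. The first $2r$ entries of $x_\theta$ are $\frac{1+\theta}{4r}$, and the others are $\frac{1-\theta}{4r}$.*
- *$X_2$ carries a regular graph of degree at least $2^r$. If $\bar x$ is the average of the neighbors of $x$, every entry of $x-\bar x$ is $O(\epsilon^2/r)$.*

*Proof.* Let $q=\lfloor1/(200\epsilon)\rfloor$, and choose a prime $p\in[(4q)^r,2(4q)^r]$. Write $|\cdot|$ for the distance to $0$ in $\mathbb R/\mathbb Z$. We claim that $(\mathbb R/\mathbb Z)^r$ has a subgroup $\mathcal G$ of order $p$ whose nonzero elements satisfy $\sum_a|\theta_a|\ge r/(100q)$.

For $r=1$ this is clear. For $r\ge2$, choose a generator uniformly from $(\frac1p\mathbb Z/\mathbb Z)^r$. Each of its $p-1$ nontrivial multiples is uniform on this grid. The probability that it violates the condition is at most the volume of an $\ell_1$ ball of radius $1.5r/(100q)$, which is at most $(3e/(100q))^r<1/p$. This proves the claim.

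Map $\theta\in\mathcal G$ to the distribution with entries $\frac1{4r}(1\pm\frac12\cos2\pi\theta_a)$ and $\frac1{4r}(1\pm\frac12\sin2\pi\theta_a)$, and let $X_2$ be the image. Distinct images are at distance at least $1/(100q)\ge2\epsilon$. They are at distance at least $\frac14$ from $\mathbf u$, while $X_1$ is within $\frac18$ of $\mathbf u$.

Join $\theta$ to $\theta+\xi$ for every nonzero $\xi\in\mathcal G$ with $\max_a|\xi_a|\le1/q$. Some cube of side $1/q$ contains at least $4^r$ elements of $\mathcal G$, so the degree is at least $4^r-1$. Averaging over $\pm\xi$ multiplies the $a$th sine and cosine by $\cos2\pi\xi_a=1-O(\epsilon^2)$. $\square$

Suppose the instance contains urns $P_x$ for $x\in X_2$, where $P_x$ is affine in $x$. Since the graph is regular, the average margin over its directed edges is
$$\operatorname*{avg}_{x'\sim x}\Delta_{x'x}=\operatorname*{avg}_x\,Q_x(P_x-P_{\bar x}).\tag{12}$$

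**Colors.** Set aside $4r$ *extra* colors. Let $\Omega$ be a set of $K-4r$ other colors, with uniform distribution $U$. Any remaining colors are unused.

Put $D=b^{30}$ and $\beta=b^{-14}$. Give each color of $\Omega$ an independent uniform array of symbols in $[b]$, indexed by *positions* in $[H]\times[D]$. By Chernoff bounds and a union bound over $e^{O(b)}$ events, we may fix the arrays so that:

1. any prescribed symbols at $t\le H+1$ distinct positions are matched by a $(1\pm\beta)b^{-t}$ fraction of $\Omega$;
2. in each of the $H$ rows, any two distinct colors agree in at most $(1/b+\beta)D$ positions.

**Nodes.** A node of depth $t\le H$ is a sequence $v=((a_1,\xi_1),\dots,(a_t,\xi_t))$ in $[D]\times[b]$. Let $S_v$ be the set of colors with symbol $\xi_s$ at position $(s,a_s)$ for all $s\le t$. Let $U_v$ be uniform on $S_v$. There are at most $2^{32b}$ nodes, and $|S_v|\ge2^{78b}$.

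If $t<H$, each $a\in[D]$ partitions $S_v$ among $b$ children $(v,a,\xi)$. Given $v$ and $a$, let $U_J$ be the average of $U_{(v,a,\xi)}$ over $\xi\in J\subseteq[b]$. Finally, write
$$z(x)=\tfrac12(U+x),\qquad z_v=z(U_v).$$

**Perturbations.** Put $\rho=b^{-5}$. There are at least $n$ vectors $\zeta$ on $\Omega$ that sum to zero, satisfy $|\zeta|\le\rho U/2$, and have mutual distances at least $2\epsilon$.

To see this, form $p=\lfloor|\Omega|/2\rfloor$ pairs of colors, and give the colors in each pair opposite values. Comparing the volume of a cube of side $\rho/|\Omega|$ with that of an $\ell_1$ ball of radius $\epsilon$ yields at least $(\rho/(20\epsilon))^p$ vectors. Since $\epsilon\le T^{-10}$, this is at least $\epsilon^{-p/2}\ge\epsilon^{-K/5}\ge n$. The last step uses $K\ge5d$, which follows from $C\ge5d$ and $d\le1+\ln N$.

**Urns.** There are three kinds.

- *Gadgets.* Take an internal node $v$, an index $a\in[D]$, and a set $J\subseteq[b]$ whose size is a power of two in $[4r,b/2]$. Split $J$ into equal parts $J_1,\dots,J_{4r}$. Include the urns $z(\sum_ix_iU_{J_i})$ for $x\in X$.
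- *Clouds.* For every internal node $v$, include $\lceil2^{-34b}n\rceil$ urns $z_v+\zeta$.
- *Terminals.* For every leaf $v$, include the same number of *copies* $\{\frac12(z_v+\zeta)+\frac12x:x\in X_2\}$, with a different $\zeta$ for each copy. Here $x$ is placed on the extra colors. Choose the number so that there are between $n/4$ and $n/2$ terminal urns.

There are at most $2^{34b}$ gadgets, so the total is less than $n$. Enlarge the cloud of the root until there are exactly $n$ urns.

We check that the urns are $\epsilon$-separated. This is immediate within a gadget, within a cloud, and among the terminals of one leaf. Terminals are far from all other urns because of the extra colors.

For the remaining pairs, consider the law of the symbol at each position. Under $U_v$, it is a point mass at the positions fixed by $v$, and within $3\beta$ of uniform elsewhere. The same holds for a mixture $\sum_ix_iU_{J_i}$ at a node of depth $t$, except at position $(t+1,a)$. There the law has support exactly $J$, and its nonzero entries are at least $1/b$. Hence distributions belonging to different nodes or gadgets are at distance at least $1/b$. The corresponding urns are at distance at least $1/(4b)-\rho\ge\epsilon$.

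### 6.2 Gaining and Keeping

Put $G(x)=F(z(x))-F(U)$. This is convex, and $G(U)=0$. For a small constant $c_3\in(0,1]$, define the nondecreasing function
$$\omega(W)=c_3\max\big(\Lambda_0,\ \min(W,\sqrt{\Lambda W_+})\big).$$

**Lemma 6.3.** *Suppose $J$ carries a gadget and $G(U_J)\ge W$. Then some $J'\subset J$ with $|J'|=|J|/2$ has $G(U_{J'})\ge W+\omega(W)$.*

*Proof.* We may take $W=G(U_J)$. Identify a distribution $x$ on $[4r]$ with $\sum_ix_iU_{J_i}$, so that $G(\mathbf u)=W$. Let $W+\Gamma$ be the maximum of $G(U_{J'})$ over halves $J'$ of $J$. Every distribution with entries in $[0,\frac1{2r}]$ is a mixture of uniform distributions on $2r$-element sets. So $G\le W+\Gamma$ at all such points.

First apply Lemma 5.3 to the $\Theta(1/\epsilon)$ urns of $X_1$, with $\alpha=\epsilon/2$. It gives
$$g_{\rm last}-g_{\rm first}\ge\tfrac12(u_{\rm last}-u_{\rm first})^2\gtrsim\Lambda_0.$$
The numbers $g_t/4$ are subgradients of the convex function $f(\theta)=G(x_\theta)$ on $[-1,1]$, at points of $[-\frac18,\frac18]$. Hence
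$$2\Gamma\ge f(1)+f(-1)-2f(0)\ge\tfrac7{32}(g_{\rm last}-g_{\rm first})\gtrsim\Lambda_0.$$

It remains to treat the case $W\ge\Lambda_0$ and $\Gamma\le W/2$. For $x\in X_2$, convexity gives
$$G(x)\ge2W-G(2\mathbf u-x)\ge W-\Gamma\ge W/2.$$
Every urn $j$ has $Q_j(U)\le F(U)$. So Lemma 5.2(c), with $Z=U$ and $W/2$ in place of $W$, shows that the average margin in (12) is $\Omega(\min(W,\sqrt{(L+r)W}))$.

On the other hand, for a large constant $A$, the distribution $x^+=x+(x-\bar x)/(A\epsilon^2)$ has entries in $[0,\frac1{2r}]$. Thus
$$Q_x(P_x-P_{\bar x})\le A\epsilon^2\big(G(x^+)-G(x)\big)\le2A\epsilon^2\Gamma.$$
By (12), $\Gamma\gtrsim\min(W,\sqrt{\Lambda W})$. $\square$

From now on assume $m\le ns^*\Lambda$, since otherwise we are done. Put $M=(s^*)^2\Lambda$, and note that $M\le b^3\Lambda_0$.

**Lemma 6.4.** *There is $\delta=O(b^{-5}M)$ with the following property. For every internal node $v$, and all but a $1/b$ fraction of the indices $a\in[D]$, every nonempty $J\subseteq[b]$ satisfies*
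$$F(z(U_J))\ge\min(F(z_v),M)-\delta.$$

*Proof.* Each urn $P_j$ in the cloud of $v$ lies between $(1-\rho)z_v$ and $(1+\rho)z_v$. Hence
$$Q_j(z_v)\ge\frac{F(P_j)}{1+\rho}\ge(1-2\rho)F(z_v).$$
Let $\phi$ be the average of these functions $Q_j$, multiplied by $\min(1,M/F(z_v))$. Then $0\le\phi\le F$ on distributions, and
$$\min(F(z_v),M)-2\rho M\le\phi(z_v)\le M.$$
Since $\sum_jQ_j(c)=m$, we also have $\phi(c)\le2^{34b}m/n\le\beta M|S_v|$ for every color $c$.

Put $\mu=\phi(U_v)\le2M$ and $w_{a,\xi}=|S_v|^{-1}\sum_{c\in S_{(v,a,\xi)}}\phi(c)$. Then $\sum_\xi w_{a,\xi}=\mu$. Expanding the squares and using property 2 gives
$$\operatorname*{avg}_a\sum_\xi w_{a,\xi}^2\le(1/b+\beta)\mu^2+\beta M\mu,\qquad\text{so}\qquad\operatorname*{avg}_a\sum_\xi(w_{a,\xi}-\mu/b)^2\le6\beta M^2.$$
For all but a $1/b$ fraction of the indices $a$, it follows that $|w_{a,\xi}-\mu/b|\le\sqrt{6b\beta}\,M$ for every $\xi$. By property 1, $\phi(U_{(v,a,\xi)})\ge\mu-O(b^{-5}M)$ for these $a$. The lemma follows because $\phi$ is linear and $\phi\le F$. $\square$

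*Proof of Theorem 6.1.* Define $W_0=0$ and $W_{s+1}=W_s+\omega(W_s)/2$. We have $W_1\gtrsim\Lambda/b$. The sequence then grows geometrically, and passes $\Lambda$ after $O(h)$ steps. From there on, $\sqrt{W_s}$ increases by $\Omega(\sqrt\Lambda)$ per step. Since $s^*\gtrsim b/h$ and $b$ is large, $W_{\lceil s^*\rceil}\gtrsim M$.

Also $H\delta=O(\Lambda_0/b)\le c_3\Lambda_0/4$. Therefore $H\delta\le\omega(W_s)/4$ and $\omega(W_s-H\delta)\ge\frac34\omega(W_s)$. So Lemma 6.3 takes a set with $G(U_J)\ge W_s-H\delta$ to a half with $G(U_{J'})\ge W_{s+1}$.

Follow a uniformly random path from the root to a leaf. With probability at least $1-H/b\ge1-1/h$, every index $a$ on the path satisfies the conclusion of Lemma 6.4. If in addition $F(z_v)\ge M$ somewhere on the path, then $F(z_v)\ge M-H\delta\ge M/2$ at the leaf.

Until $F(z_v)$ reaches $M$ or an exceptional index occurs, we maintain a counter $s$, initially $0$, such that $G(U_v)\ge W_s-t\delta$ at depth $t$. At each step, Lemma 6.4 gives $G(U_J)\ge W_s-(t+1)\delta$ for all $J$, including singletons. So the invariant is preserved.

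Now start from any $J$ of size $b/2$ and apply Lemma 6.3 $\ell$ times. This gives a subset $J'$ with $G(U_{J'})\ge W_{s+\ell}$, and by convexity a child in $J$ with $G\ge W_{s+\ell}$. As $J$ was arbitrary, more than half of the $b$ children have this property. When the path moves to one of them, we increase $s$ by $\ell$.

A binomial variable with parameters $H$ and $\frac12$ is at least $H/2$ with probability at least $\frac12$. So with probability at least $\frac12-\frac1h\ge\frac13$, the leaf has either $F(z_v)\ge M/2$ or $G(U_v)\ge W_{\lceil s^*\rceil}-H\delta$. Thus a third of the leaves satisfy $F(z_v)\ge8W$, for some $W\gtrsim M$.

These leaves carry at least $n/12$ terminal urns. Regard $\mathbf u$ as a distribution on the extra colors. Since $\sum_jQ_j(\mathbf u)=m$, some copy at such a leaf has
$$\operatorname*{avg}_xQ_x(\mathbf u)\le12m/n\le12s^*\Lambda\le W/4.$$
Every urn $P$ in this copy satisfies $P\ge\mathbf u/4$ and $P\ge z_v/4$, and hence $F(P)\ge2W$. At least three quarters of its urns have $Q_x(\mathbf u)\le W$. By Lemma 5.2(c) with $Z=\mathbf u$, at least a quarter of its directed edges have margin $\Omega(\sqrt{(L+r)W})$.

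By (12) and Lemma 6.2, the average margin is at most $O(\epsilon^2)\operatorname{avg}_xQ_x(\mathbf u)=O(\epsilon^2m/n)$. Therefore
$$m\gtrsim n\epsilon^{-2}\sqrt{(L+r)W}\gtrsim ns^*\Lambda.$$
Finally, $s^*\gtrsim T\ln(2T/r)/\ln(2T)$. $\square$

**Corollary 6.5.** *Fix $\gamma>0$, and let $\epsilon\le\epsilon_0$ and $\eta\le\eta_0$. The constants below may depend on $\gamma$.*

*(a) If $\epsilon\le n^{-\gamma}$ and $n\le(16\epsilon)^{-(C-1)}$, then $m^*=\Theta(n\kappa^2\epsilon^{-2}TL)$.*

*(b) If $C\ge n$ and $\epsilon\le(\ln(n+2))^{-10}$, then (1) is tight within a factor $O(\log\log n)$. It is tight within a constant factor if in addition $\eta\le n^{-\gamma}$ or $\epsilon\le\exp(-\ln^\gamma n)$.*

*Proof.* (a) Here $d\le1/\gamma$, so Theorem 4.4 gives the upper bound. If $N<1$, or $C<5/\gamma$, or $n$ is bounded in terms of $\gamma$, then $T=O(1)$ and Theorem 5.4 gives the lower bound. Otherwise apply Theorem 6.1 with $r=1$.

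(b) If $d\le2$, use (a). Otherwise $N\ge\sqrt n$, so $T=\Theta(\ln n)$. If $\eta\le n^{-\gamma}$, then $d=O(L)$, and we apply Theorem 6.1 with $r=1$. In the other cases take $r=\min(d,T)=\Theta(d)$. The last factor in Theorem 6.1 is then always $\Omega(1/\log\log n)$, and it is $\Omega(1)$ when $d\le\ln^{1-\gamma}n$. $\square$

## References

1. P. Barelli, S. Bhattacharya and L. Siga. Full information equivalence in large elections. *Econometrica* 90(5):2161–2185, 2022.
2. F. Chierichetti and J. Kleinberg. Voting with limited information and many alternatives. *SODA*, 2012. arXiv:1110.1785.
3. D. Dubhashi and D. Ranjan. Balls and bins: a study in negative dependence. *Random Structures & Algorithms* 13, 1998.
4. T. Gneiting and A. Raftery. Strictly proper scoring rules, prediction, and estimation. *Journal of the American Statistical Association* 102, 2007.
5. R. Impagliazzo, L. Levin and M. Luby. Pseudo-random generation from one-way functions. *STOC*, 1989.
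6. R. Krauthgamer, J. Lee, M. Mendel and A. Naor. Measured descent: a new embedding method for finite metrics. *Geometric and Functional Analysis* 15, 2005.
7. G. Pisier. Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle*, École Polytechnique, 1980–81.
8. M. Schervish. A general method for comparing probability assessors. *Annals of Statistics* 17, 1989.
9. W. Stout. *Almost Sure Convergence*. Academic Press, 1974.
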